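\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
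\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\Dm}{D^-\mathrm{Coh}}
\newcommand{\Db}{D^b\mathrm{Coh}}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ssupp}{SS}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{$\Theta$-stratifications and bounded derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Theta$-stratum in a derived stack induces a semiorthogonal decomposition of the category of right-bounded coherent complexes. We determine exactly when it restricts to the bounded derived category, for arbitrary singularities and over any field: two maps, one from the stratum and one from the opposite, repelling locus, must have finite Tor dimension. For a quasi-smooth stack with smooth semistable locus this always holds. In characteristic zero we also decide when restriction to the semistable locus has any section at all, both for a quasi-smooth stack with one stratum and Deligne--Mumford semistable locus, and for a quasi-smooth affine quotient with any number of strata.
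\end{abstract}

\maketitle

Let $\X$ be a derived algebraic stack containing a $\Theta$-stratum $i:\cS\hookrightarrow\X$, such as a closed Kempf--Ness stratum of a quotient stack with its natural derived structure. Let $\X^{ss}$ be the open complement. Halpern-Leistner (\cite[Theorem 2.1]{HL15b}, \cite{HL20}) associates to every integer $w$ a semiorthogonal decomposition
\begin{equation}\label{eqn:SOD}
\Dm(\X)=\sod{\Dm_\cS(\X)^{<w},\ \cG_w,\ \Dm_\cS(\X)^{\geq w}}.
\end{equation}
The outer factors are supported on $\cS$, and the middle factor, the \emph{window}, is a copy of $\Dm(\X^{ss})$. This holds whatever the singularities of $\X$. However, the components of a bounded complex need not be bounded, and most applications concern $\Db$.

Boundedness is known under several sufficient conditions. It holds for smooth quotient stacks \cite{HL15a,BFK}, and for singular ones under the hypotheses (A) and (L+) of \cite{HL15a}. Yeung \cite{Ye} weakened (A) for actions of $\Gm$. It also holds when $\X$ is quasi-smooth in characteristic $0$ and $H_1(\bL_\X)$ has no negative weights along the center $\Z$ of the stratum (\cite[Section 3]{HL15b}, \cite{HL20}). This last hypothesis is still imposed in recent work such as \cite{To26}. An example in \cite[Section 3]{HL15b} shows that it cannot simply be deleted.

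We replace these conditions by a necessary and sufficient one. The new ingredient is the \emph{repeller} $\cR$, which parameterizes points flowing to $\Z$ in the direction opposite to the flow on $\cS$. It comes with a map $\rho:\cR\setminus\Z\to\X^{ss}$. We show that the difference between two consecutive windows is computed by pulling back along $\rho$ and pushing forward to $\Z$. From this we deduce in Theorem \ref{thm:main} that
\begin{center}
\emph{\eqref{eqn:SOD} restricts to $\Db(\X)$ if and only if $\pi:\cS\to\Z$ and $\rho$ have finite Tor dimension.}
\end{center}
The finer decomposition of $\Db(\X)$ into the window and infinitely many pieces coming from $\Z$ holds if and only if $\pi$ is smooth.

For quasi-smooth $\X$ the criterion becomes linear algebra on obstruction spaces over $\X^{ss}$ (Theorem \ref{thm:qs}). In particular, no hypothesis on weights is needed when $\X^{ss}$ is smooth. When the criterion fails one might hope that some other subcategory could serve as a window. We show that this is impossible if $\X^{ss}$ is Deligne--Mumford: the restriction functor $\Db(\X)\to\Db(\X^{ss})$ then has no section whatsoever. Theorem \ref{thm:affine} settles the same question for affine quotients, with any number of strata and any stabilizers.

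Outside these cases we have no criterion for the existence of an abstract section. Propositions \ref{prop:nonlci} and \ref{prop:two} show that smoothness of $\X^{ss}$ does not guarantee a fully faithful one there.

\subsubsection*{Relation to earlier work}
Our arguments take \eqref{eqn:SOD} as their starting point. For smooth stacks, the comparison of consecutive windows is studied in \cite{HLS}. The description of a window by truncating a graded module of sections goes back to Orlov \cite{Or} and is developed for $\bZ$-graded rings in \cite{Ye}; see also the kernels of \cite{BDF}. The passage through the repeller is modeled on Braden's hyperbolic localization \cite{Br}. The existence half of Theorem \ref{thm:affine} is deduced from known window theorems for factorization categories, following Toda's idea \cite{To21} of stratifying the $(-1)$-shifted cotangent stack instead of $\X$.

\setcounter{tocdepth}{1}
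\tableofcontents

\section{Definitions}

We first recall the structure theorem and its local model, and then introduce the repeller.

\begin{notn}
We work over a field $k$. A \emph{stack} is a quasi-compact algebraic derived stack, almost of finite presentation over $k$, with affine diagonal. This includes the quotient stacks of \cite{HL15b}. All functors and fiber products are derived. We use homological grading, with $H^n=H_{-n}$. Thus $\Dm$ consists of the complexes with coherent homology that vanishes in degrees $\ll0$, and $\Db$ consists of those whose homology also vanishes in degrees $\gg0$. A morphism has \emph{finite Tor dimension} if pullback along it has bounded amplitude. Quasi-smooth morphisms have this property.
\end{notn}

Let $\Theta=\Spec k[t]/\Gm$, where $t$ has weight $-1$. A \emph{$\Theta$-stratum} is an open and closed substack $\cS\subset\Map(\Theta,\X)$ for which evaluation at $1$ is a closed immersion $i:\cS\to\X$. Its center is an open and closed substack $\Z\subset\Map(B\Gm,\X)$. There is a projection $\pi:\cS\to\Z$ with a section $\sigma$, and every point $s\in\cS$ specializes to $\sigma\pi(s)$. We write $j:\X^{ss}\to\X$ for the complement of $\cS$.

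Every $E\in\QC(\Z)$ splits into weight spaces, $E=\bigoplus_wE^w$. With $\bL:=\bL_\X|_\Z$, one has \cite[Lemmas 1.3.2 and 1.5.5]{HL20}
\begin{equation}\label{eqn:cotangent}
\bL_\Z\simeq\bL^0,\qquad \bL_{\cS/\Z}|_\Z\simeq\bL^{<0},\qquad \bL_{\cS/\X}|_\Z\simeq\bL^{>0}[1].
\end{equation}

\begin{thm}[{\cite[Section 2]{HL15b}, \cite[Theorem C and Section 2.2]{HL20}}]\label{thm:HL}
The decomposition \eqref{eqn:SOD} exists, and $j^\ast:\cG_w\to\Dm(\X^{ss})$ is an equivalence. Moreover:
\begin{enumerate}
\item The category $\Dm(\X)^{\geq w}:=\sod{\cG_w,\Dm_\cS(\X)^{\geq w}}$ consists of those $F$ for which $\sigma^\ast i^\ast F$ has weights $\geq w$. The category $\Dm(\X)^{<w}:=\sod{\Dm_\cS(\X)^{<w},\cG_w}$ consists of those $F$ with $i^!F\in\QC(\cS)^{<w}$, where $i^!$ is right adjoint to $i_\ast$.
\item There are baric decompositions $\Dm(\cS)=\sod{\Dm(\cS)^{<w},\Dm(\cS)^{\geq w}}$, whose factors are detected by the weights of $\sigma^\ast$. The functor $i_\ast$ commutes with the baric truncations.
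\item The functors $\pi^\ast$ and $i_\ast\pi^\ast$ identify $\Dm(\Z)^w$ with $\Dm(\cS)^{\geq w}\cap\Dm(\cS)^{<w+1}$ and with $\Dm_\cS(\X)^{\geq w}\cap\Dm_\cS(\X)^{<w+1}$ respectively.
\end{enumerate}
\end{thm}

We write $W_w:\Dm(\X^{ss})\to\cG_w$ for the inverse of $j^\ast$. We say that \eqref{eqn:SOD} \emph{restricts to $\Db(\X)$} if all three components of every bounded complex are bounded.

\begin{defn}
Let $\Theta^-=\Spec k[t]/\Gm$, where now $t$ has weight $+1$. The \emph{repeller} $\cR\subset\Map(\Theta^-,\X)$ is the open and closed substack of maps whose restriction to $\{0\}/\Gm$ lies in $\Z$. Restriction to $0$ and to $1$ defines $q:\cR\to\Z$ and $r:\cR\to\X$, and $q$ has a canonical section. We set $\cR^\circ=r^{-1}(\X^{ss})$, and we denote the induced maps by
\[
\Z\xleftarrow{\ q^\circ\ }\cR^\circ\xrightarrow{\ \rho\ }\X^{ss}.
\]
For $F\in\QC(\X^{ss})$, we let $h^w(F)$ be the weight $w$ part of $q^\circ_\ast\rho^\ast F$.
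\end{defn}

Inversion on $\Gm$ identifies $\Theta^-$ with $\Theta$. The cotangent complex computation behind \eqref{eqn:cotangent} therefore also gives $\bL_{\cR/\Z}|_\Z\simeq\bL^{>0}$ and $\bL_{\cR/\X}|_\Z\simeq\bL^{<0}[1]$.

The local model is $\X'=\Spec A/\Gm$, for a $\bZ$-graded simplicial commutative algebra $A$. Resolve $A$ by graded polynomial rings. Let $A_S$, $A_R$ and $A_Z$ be obtained by setting to zero the variables of positive, negative and nonzero weight respectively. The tautological stratum, its repeller and its center are
\[
\cS'=\Spec A_S/\Gm,\qquad \cR'=\Spec A_R/\Gm,\qquad \Z'=\Spec A_Z\times B\Gm.
\]
Here $\cR'^\circ=\cR'\setminus\Z'$. We write $M^n$ for the weight $n$ part of a graded module. The category $\QC(\cS')^{<w}$ consists of the $A_S$-modules with weights $<w$.

\begin{lem}\label{lem:graded}
The ring $A_S$ has weights $\leq0$ and $A_R$ has weights $\geq0$. Both have weight $0$ part $A_Z$, and $A_S\otimes_AA_R\simeq A_Z$. As an $A$-module, $A_S$ is built by colimits from free modules generated in weights $\geq0$. Likewise $A_R$ is built from free modules generated in weights $\leq 0$.
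\end{lem}

\begin{proof}
For a polynomial ring this is clear from the Koszul resolutions. In general $A$ is a sifted colimit of graded polynomial rings $A_\alpha$, and the three constructions commute with sifted colimits. As modules, $A_S\simeq\colim A\otimes_{A_\alpha}(A_\alpha)_S$, and similarly for $A_R$.
\end{proof}

The local structure theorem of \cite[Section 1]{HL20} (see \cite{AHHR} for classical stacks) provides a smooth morphism $p:\X'=\Spec A/\Gm\to\X$ whose image contains $\cS$, such that composition with $p$ identifies $\cS'$ with $\cS\times_\X\X'$.\footnote{We do not ask that $p$ be representable. We may thus scale the grading so that the tautological cocharacter of $\X'$ maps to that of $\Z$.} We fix such a \emph{chart}. Pullback along $p$ commutes with the baric truncations \cite[Proposition 1.7.2]{HL20}, so it respects all the categories in Theorem \ref{thm:HL}. The repeller is compatible with $p$ in a different way.

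\begin{lem}\label{lem:chart}
The map $\Z'\to\Z$ is smooth and surjective, and $\cR'\simeq\cR\times_\Z\Z'$. Consequently $q$ is affine, and the sections of $q$ and $\pi$ identify $\Z$ with $\cR\times_\X\cS$.
\end{lem}

\begin{proof}
Let $\bL_p=\bL_{\X'/\X}|_{\Z'}$. The cotangent complex of $\Z'\to\Z$ is $\bL_p^0$, so this map is smooth. It is surjective because $\cS'\to\cS\to\Z$ is surjective and factors through it.

Since $\cS'\simeq\cS\times_\X\X'$, formula \eqref{eqn:cotangent} gives $\bL_p^{>0}=0$. This is the restriction to $\Z'$ of the cotangent complex of $\cR'\to\cR\times_\Z\Z'$. By Nakayama's lemma that map is \'etale, so it suffices to show that it is an equivalence on geometric points.

Take $f:\Theta^-_\kappa\to\X$ in $\cR$, and a lift $z'\in\Z'(\kappa)$ of its central fiber. For $n\geq1$, the problem of extending a lift modulo $t^n$ to a lift modulo $t^{n+1}$ is controlled by the weight $0$ part of $t^n\cdot\bL_p^\vee|_{z'}$. This vanishes, because $\bL_p^\vee$ has weights $\geq0$. So there is a unique compatible system of lifts. By coherent completeness of $\Theta^-_\kappa$ along the origin and Tannaka duality \cite{AHR}, it comes from a unique lift of $f$.

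The last two claims can be checked after base change to $\Z'$, where they follow from Lemma \ref{lem:graded}.
\end{proof}

Finally, we record a standard test for finite Tor dimension.

\begin{lem}\label{lem:tor}
A morphism $\phi:\Y\to\cT$ of stacks has finite Tor dimension in a neighborhood of any fiber $\Y\times_\cT\Spec\kappa$ whose structure sheaf is bounded. In particular, $\phi$ has finite Tor dimension if and only if $\phi^\ast$ takes coherent sheaves to bounded complexes.
\end{lem}

\begin{proof}
The first claim is smooth-local, so we may assume that $\cT$ is affine and that $\Y$ is closed in $\bA^n_\cT$. If $\cO_\Y\otimes\kappa$ is bounded, then it is perfect on $\bA^n_\kappa$. The almost perfect complex $\cO_\Y$ on $\bA^n_\cT$ thus has bounded fibers at the points over $\kappa$, so it is perfect near those points.

For the second claim, a point $\Spec\kappa\to\cT$ is flat over the reduced closure $\Gamma$ of its image. The fiber over it is therefore bounded whenever $\phi^\ast\cO_\Gamma$ is bounded. We conclude by quasi-compactness of $\Y$.
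\end{proof}

\section{A structure theorem for the bounded derived category}

This section is devoted to the following theorem. Set $\cG^b_w=\cG_w\cap\Db(\X)$.

\begin{thm}\label{thm:main}
Let $\cS\subset\X$ be a $\Theta$-stratum in a stack over any field.
\begin{enumerate}
\item For every $F\in\Dm(\X^{ss})$ and $w\in\bZ$, the complex $h^w(F)$ lies in $\Dm(\Z)$, and there is an exact triangle
\begin{equation}\label{eqn:shift}
W_{w+1}F\longrightarrow W_wF\longrightarrow i_\ast\pi^\ast h^w(F)\longrightarrow.
\end{equation}
\item Suppose that $\pi$ has finite Tor dimension, and let $F\in\Db(\X^{ss})$. Then $W_wF$ is bounded if and only if $\rho^\ast F$ is bounded.
\item The decomposition \eqref{eqn:SOD} restricts to $\Db(\X)$ for some $w$ if and only if it does so for all $w$, if and only if both $\pi$ and $\rho$ have finite Tor dimension. In this case $j^\ast:\cG^b_w\to\Db(\X^{ss})$ is an equivalence.
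\item The functors $i_\ast\pi^\ast$ give a semiorthogonal decomposition
\begin{equation}\label{eqn:infinite}
\Db(\X)=\sod{\ldots,\Db(\Z)^{w-1},\cG^b_w,\Db(\Z)^w,\Db(\Z)^{w+1},\ldots},
\end{equation}
in which each object involves finitely many factors, if and only if $\pi$ is smooth. Equivalently, $H_n(\bL^{<0}|_z)=0$ for all $n\geq1$ and all points $z$ of $\Z$.
\end{enumerate}
\end{thm}

Part (4) contains the bounded theorems of \cite{HL15b} and \cite{HL20}, without their assumptions of quasi-smoothness and characteristic $0$. Part (3) covers strictly more cases than (4), as Example \ref{ex:both} shows.

The proof compares the weights of local cohomology along $\cS$ with the weights of restriction to $\cR$.

\begin{lem}\label{lem:local_cohomology}
A graded module $M\in\Dm(\X')$ lies in $\Dm(\X')^{<w}$ if and only if $R\Gamma_{\cS'}M$ has weights $<w$. If $M$ is bounded, then this holds for $w\gg0$.
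\end{lem}

\begin{proof}
We have $i^!M\simeq\RHom_A(A_S,R\Gamma_{\cS'}M)$. By Lemma \ref{lem:graded}, its weight $n$ part is built by limits from the complexes $(R\Gamma_{\cS'}M)^{n+e}$ with $e\geq0$. This proves the ``if'' direction.

Conversely, choose homogeneous elements $f_1,\ldots,f_m$ of positive weight that cut out $\cS'$ set-theoretically. Let $K_{s,n}$ be the Koszul complex on $f_1^s,\ldots,f_m^s$ whose degree $0$ generator has weight $n$. Then $K_{s,n}\in\Dm_{\cS'}(\X')^{\geq n}$, and
\[
(R\Gamma_{\cS'}M)^n\simeq\colim_s\RHom_{\X'}(K_{s,n},M).
\]
This vanishes if $M\in\Dm(\X')^{<w}$ and $n\geq w$.

For the last claim we may assume that $M$ is a finitely generated module over $\pi_0A$. It then has a finite free resolution over a graded polynomial ring surjecting onto $\pi_0A$. The local cohomology of that ring along the ideal of its positive variables has weights $\leq0$.
\end{proof}

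Consider the functor $H=q_\ast r^\ast:\QC(\X)\to\QC(\Z)$. By Lemma \ref{lem:chart} it is given in the chart by $M\mapsto A_R\otimes_AM$.

\begin{lem}\label{lem:H}
Let $M\in\Dm(\X)$ and $E\in\Dm(\Z)$.
\begin{enumerate}
\item If $M\in\Dm(\X)^{\geq w}$, then $H(M)$ has weights $\geq w$.
\item If $M\in\Dm(\X)^{<w}$, then $H(M)^n\simeq h^n(j^\ast M)$ for all $n\geq w$.
\item $H(i_\ast\pi^\ast E)\simeq E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the chart, $A_R\otimes_AM$ is almost perfect over the non-negatively graded ring $A_R$, and its base change to $A_Z$ has weights $\geq w$. The claim follows from the graded Nakayama lemma.

(2) By base change, $H(j_\ast j^\ast M)\simeq q^\circ_\ast\rho^\ast j^\ast M$. The fiber of $H(M)\to H(j_\ast j^\ast M)$ is given in the chart by $A_R\otimes_AR\Gamma_{\cS'}M$. The second factor has weights $<w$ by Lemma \ref{lem:local_cohomology}, and $A_R$ is built from free modules generated in weights $\leq0$. So the fiber has weights $<w$.

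(3) Let $\tau$ be the section of $q$. Since $\Z\simeq\cR\times_\X\cS$, base change gives $H(i_\ast\pi^\ast E)\simeq q_\ast\tau_\ast\sigma^\ast\pi^\ast E\simeq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (1).} The object $W_wF$ lies in $\Dm(\X)^{<w}\subset\Dm(\X)^{<w+1}$. Its decomposition with respect to $w+1$ is therefore a triangle
\[
W_{w+1}F\to W_wF\to N,\qquad N\in\Dm_\cS(\X)^{<w+1}.
\]
The first two terms lie in $\Dm(\X)^{\geq w}$, so $N$ does too. By Theorem \ref{thm:HL}(3), $N\simeq i_\ast\pi^\ast E$ for some $E\in\Dm(\Z)^w$. Now apply $H$ and take the weight $w$ part. By Lemma \ref{lem:H}, the triangle becomes $0\to h^w(F)\to E$.

\medskip
\emph{Part (2).} Boundedness can be checked in the chart, and we abbreviate $h^n=h^n(F)$. The last term of \eqref{eqn:shift} is $A_S\otimes_{A_Z}h^w$. By Lemma \ref{lem:local_cohomology},
\begin{equation}\label{eqn:sections}
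(W_vF)^n\simeq(j_\ast F)^n\qquad\text{for }n\geq v.
\end{equation}

Suppose that $F$ and $\rho^\ast F$ have homology in degrees $\leq b$, and that $\pi$ has Tor dimension $\leq d$. Pushforward is left $t$-exact, so $j_\ast F$ and every $h^n$ have homology in degrees $\leq b$. Fix a weight $n$ and put $v=\min(n,w)$. By \eqref{eqn:shift}, the cone of $W_wF\to W_vF$ is an iterated extension of the modules $A_S\otimes_{A_Z}h^u$ with $v\leq u<w$. It thus has homology in degrees $\leq b+d$. By \eqref{eqn:sections}, so does $(W_wF)^n$. This bound is independent of $n$, so $W_wF$ is bounded.

Conversely, suppose that $W_wF$ is bounded. The weight $w-1$ part of \eqref{eqn:shift}, with $w-1$ in place of $w$, is a triangle
\[
(W_wF)^{w-1}\to(j_\ast F)^{w-1}\to h^{w-1}.
\]
So $h^{w-1}$ is bounded, and then $W_{w-1}F$ is bounded by \eqref{eqn:shift}. By induction $h^n$ is bounded for every $n<w$.

We need a uniform bound. Choose $f_1,\ldots,f_m\in\pi_0A_R$ of a common weight $e>0$ that cut out $\Z'$ set-theoretically. The $A_R$-module $h=\bigoplus_nh^n$ is pushed forward from the complement of their zero locus. Its tensor product with the Koszul complex on $f_1^s,\ldots,f_m^s$ therefore vanishes for every $s\geq1$. Reading this complex from either end, we find that $h^n$ is an iterated extension of sums of the objects
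\[
h^{n+lse}[1-l]\quad(1\leq l\leq m),\qquad\text{and also of the objects}\qquad h^{n-lse}[l-1]\quad(1\leq l\leq m).
\]
Choose $b$ such that $h^n$ has homology in degrees $\leq b$ for $w-me\leq n<w$. The first description, with $s=1$, extends this bound to all $n<w$ by descending induction. The second, with $s$ large, shows that every $h^n$ has homology in degrees $\leq b+m-1$. Thus $h$ is bounded, and so is its restriction $\rho^\ast F$ to $\cR'^\circ$.

\medskip
\emph{Part (3), sufficiency.} Suppose that $\pi$ and $\rho$ have finite Tor dimension, and let $M\in\Db(\X)$. The middle component of $M$ is $W_w(j^\ast M)$, which is bounded by (2). Part (2) also gives $\cG_w^b\simeq\Db(\X^{ss})$. It remains to show that the component of $M$ in $\Dm_\cS(\X)^{\geq w}$ is bounded, and we check this in the chart.

Suppose first that $M\in\Dm(\X')^{<u+1}$. Consider the triangle $N\to M\to M'$ with $N\in\Dm_{\cS'}(\X')^{\geq u}$ and $M'\in\Dm(\X')^{<u}$. Then $N\in\Dm(\X')^{<u+1}$, so $N\simeq A_S\otimes_{A_Z}E$ with $E$ of weight $u$. Applying $R\Gamma_{\cS'}$ and taking weight $u$ parts gives $E\simeq(R\Gamma_{\cS'}M)^u$, which is bounded. Hence $N$ and $M'$ are bounded. By Lemma \ref{lem:local_cohomology} we may start with $u\gg0$, and we repeat this step until $u=w$.

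\medskip
\emph{Part (3), necessity.} Suppose that \eqref{eqn:SOD} restricts to $\Db(\X)$ for one value of $w$. Let $z$ be a closed point of $\Z$, with residual gerbe $\Gamma\subset\Z$. We claim that $\pi$ has finite Tor dimension near $\sigma(z)$.

The weights of nonzero vector bundles on $\Gamma$ form a subgroup of $\bZ$. If this subgroup is zero, then $\bL^{<0}|_\Gamma=0$, and $\pi$ is \'etale at $\sigma(z)$. Otherwise let $v$ be its least element that is $\geq w$. Let $E$ be a nonzero vector bundle on $\Gamma$ of weight $v$, regarded as a sheaf on $\Z$, and consider the triangle
\[
\pi^\ast E\to H_0(\pi^\ast E)\to N.
\]
In the chart, $\pi^\ast E$ has weights $\leq v$, and its weight $v$ part is the sheaf $E$. So $N\in\Dm(\cS)^{<v}$. The homology sheaves of $\sigma^\ast N$ are supported at $z$, so they are iterated extensions of sheaves on $\Gamma$ and have no weights in $[w,v)$. Hence $N\in\Dm(\cS)^{<w}$.

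It follows that $i_\ast\pi^\ast E$ is the component in $\Dm_\cS(\X)^{\geq w}$ of the coherent sheaf $i_\ast H_0(\pi^\ast E)$. It is therefore bounded. So the fiber of $\pi$ over $z$ is bounded, and the claim follows from Lemma \ref{lem:tor}. Every point of $\cS$ specializes to some such $\sigma(z)$, so $\pi$ has finite Tor dimension.

Now any coherent sheaf $F$ on $\X^{ss}$ extends to a coherent sheaf on $\X$, whose middle component is $W_wF$. So $W_wF$ is bounded, and $\rho^\ast F$ is bounded by (2). By Lemma \ref{lem:tor}, $\rho$ has finite Tor dimension.

\medskip
\emph{Part (4).} The two formulations of the condition agree by \eqref{eqn:cotangent}. Suppose that $\pi$ is smooth. Then $\bL_{\cR/\X}|_\Z\simeq\bL^{<0}[1]$ has Tor amplitude $\leq1$. So $r$ is quasi-smooth along $\Z$, and hence everywhere. Thus (3) applies.

The section $\sigma$ of the smooth map $\pi$ is quasi-smooth. For a coherent sheaf $N$ on $\cS$, the complex $\sigma^\ast N$ is therefore bounded and has finitely many weights. By Theorem \ref{thm:HL}, $N$ is a finite extension of the objects $\pi^\ast((\sigma^\ast N)^n)$. Since the sheaves $i_\ast N$ generate $\Db_\cS(\X)$, we obtain \eqref{eqn:infinite}.

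Conversely, suppose that \eqref{eqn:infinite} holds. Then $\pi$ has finite Tor dimension by (3). For a coherent sheaf $N$ on $\cS$, the components of $i_\ast N$ are the objects $i_\ast\pi^\ast((\sigma^\ast N)^n)$. So the complexes $(\sigma^\ast N)^n$ are bounded and almost all zero. By Lemma \ref{lem:tor}, $\sigma$ has finite Tor dimension as well.

Finite Tor dimension is smooth-local on source and target, so both $A_Z\to A_S$ and $A_S\to A_Z$ have finite Tor dimension. For a field-valued point $A_Z\to\kappa$, the ring $B=A_S\otimes_{A_Z}\kappa$ is thus bounded, and $\kappa$ is a perfect $B$-module. A bounded noetherian local derived ring whose residue field is perfect as a module is discrete and regular (\cite[Lemma 11.3.3.3]{Lu}; see also \cite{Jo}). Hence $\Spec B$ is smooth over $\kappa$ at its vertex. It follows that $\cS'\to\Z'$ is smooth along $\Z'$, and so $\pi$ is smooth.
\end{proof}

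\section{The case of quasi-smooth stacks}

From now on $k=\mathbb C$, and $\bT_\X$ denotes the tangent complex. A \emph{section} of $j^\ast:\Db(\X)\to\Db(\X^{ss})$ is an exact functor $s$ of triangulated categories with $j^\ast s\simeq\mathrm{id}$. We do not require it to be fully faithful.

\begin{thm}\label{thm:qs}
Let $\cS\subset\X$ be a $\Theta$-stratum in a quasi-smooth stack. Then $W_wF$ is bounded for every perfect complex $F$ on $\X^{ss}$, and the following are equivalent:
\begin{enumerate}
\item[(a)] the decomposition \eqref{eqn:SOD} restricts to $\Db(\X)$;
\item[(b)] the morphism $\rho$ is quasi-smooth;
\item[(c)] for every $k$-point $f:\Theta^-\to\X$ of $\cR^\circ$, the map $H^1(\Theta^-,f^\ast\bT_\X)\to H^1(\bT_\X|_{f(1)})$ is surjective.
\end{enumerate}
In particular, these conditions hold whenever $\X^{ss}$ is smooth. If $\X^{ss}$ is Deligne--Mumford, they are also equivalent to:
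\begin{enumerate}
\item[(d)] the functor $j^\ast:\Db(\X)\to\Db(\X^{ss})$ has a section.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:both}
Give $x_1,\ldots,x_n$ weight $1$ and $y_1,\ldots,y_n$ weight $-2$, where $n\geq3$. Let $\X$ be the quotient by $\Gm$ of the complete intersection $\sum x_a^2=\sum x_ay_a=0$, with stratum supported on $\{x=0\}$. The two equations have weights $2$ and $-1$. So $i$ is not a regular embedding and $\pi$ is not smooth. Thus neither the theorem of \cite{HL15b} for perfect complexes nor its theorem for bounded complexes applies. But $\X^{ss}$ is smooth, so \eqref{eqn:SOD} restricts to $\Db(\X)$.
\end{ex}

\begin{ex}
Let $X=\{y_1^2+y_2^2+y_3^2=0\}\subset\bA^4$, where the fourth coordinate $x$ has weight $1$ and the $y_a$ have weight $-1$. Take $\X=X/\Gm$, with stratum supported on $\{x=0\}$. Then $\X^{ss}$ is a quadric cone. Along the $x$-axis, $H^1(\bT_\X)$ is a free $k[t]$-module generated in weight $2$, so it has no invariant sections and (c) fails. Hence $j^\ast$ has no section.

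The Deligne--Mumford hypothesis is needed for (d) $\Rightarrow$ (c). Let $\Gm^2$ act on the same $X$ by scaling $x$ and $y$ separately. Then $\{x=0\}$ supports a $\Theta$-stratum for the weights $(1,-1)$, which violates (c). It supports another for the weights $(1,0)$, which satisfies (c) and so provides a section.
\end{ex}

\subsection{Remarks on singular support}

The obstruction to a section comes from cohomology operators. We use the following presentation to describe them.

\begin{lem}\label{lem:presentation}
Let a reductive group $G$ act on a quasi-smooth affine derived scheme $X$. Then $X$ is the derived zero locus of an invariant section of an equivariant vector bundle $E$ on a smooth affine $G$-scheme $V$.
\end{lem}

\begin{proof}
We use repeatedly that quasi-coherent sheaves on $X/G$ have no higher cohomology. Embed $X$ in a representation $V_0$. Its conormal bundle $N_0$ is a summand of $U\otimes\cO_X$ for some representation $U$. This defines an equivariant map from $X$ to the smooth affine scheme $I$ of idempotents in $\mathrm{End}(U)$, under which $N_0$ is pulled back from $I$.

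The conormal bundle of $X$ in $V=V_0\times I$ is $N_0\oplus\Omega_I|_X$. It is therefore the restriction of an equivariant bundle $E^\vee$ on $V$. Lift this identification to a map from $E^\vee$ to the fiber of $\cO_V\to\cO_X$. We obtain a section of $E$ and a closed immersion of $X$ into its derived zero locus. This immersion is \'etale, and so is also open. Inverting an invariant function on $V$ removes the remaining components.
\end{proof}

Given such a presentation, let $P=\bigoplus_dP_d=\Gamma(V,\Sym E)$ be the ring of functions on $\Tot(E^\vee)$. The scheme of singularities $\Sing(X)\subset\Tot(E^\vee)$ is the closed cone whose fiber at $x\in X$ is $H^1(\bT_X|_x)^\vee$. We will use the following facts (\cite{Gu}, \cite[Sections 4, 5 and 8]{AG}).

The ring $P$ acts centrally and equivariantly on the groups $\Ext^\ast_X$, with $P_d$ raising degree by $2d$. For $M\in\Db(X)$, the $P$-module $\Ext^\ast_X(M,M)$ is finitely generated, and its support is the singular support $\ssupp(M)\subset\Sing(X)$. Singular support is local in the smooth topology, so it is defined on any quasi-smooth stack. It lies in the zero section if and only if $M$ is perfect. The singular support of a skyscraper sheaf is the whole fiber of $\Sing(X)$.

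\begin{defn}
Let $\xi$ be a $k$-point of $\Sing(\X)$. A \emph{witness} for $\xi$ is a morphism $\eta:M\to M[2d]$ in $\Db(\X)$, with $d>0$, such that $\xi\in\ssupp(M)$ and $\xi\notin\ssupp(\Cone\eta)$.
\end{defn}

A section of $j^\ast$ takes a witness on $\X^{ss}$ to a witness on $\X$. Witnesses also pull back along smooth morphisms.

\begin{lem}\label{lem:witness}
Let $X$ be presented as in Lemma \ref{lem:presentation}, and let $\xi\in\Sing(X)$ be a $k$-point over $x\in X$. Then $\xi$ has a witness on $X/G$ if and only if $\theta(\xi)\neq0$ for some $\theta\in P_d^G$ with $d>0$. In that case one can take $M$ to be the structure sheaf of the reduced closure of $Gx$.
\end{lem}

\begin{proof}
Suppose that $\theta$ exists, and let $M$ be the stated sheaf. The orbit closure is smooth at $x$. Near $x$, the skyscraper sheaf at $x$ is thus obtained from $M$ by finitely many cones, and so $\xi\in\ssupp(M)$. Let $\eta$ be the action of $\theta$ on $M$. Then $\theta$ acts nilpotently on $\Cone\eta$, so $\xi\notin\ssupp(\Cone\eta)$.

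Conversely, let $\eta:M\to M[2d]$ be a witness, and put $\mathcal E=\Ext^\ast_X(M,M)$. Since $G$ is reductive, $\mathcal E^G$ is a finitely generated module over the noetherian ring $P^G$. So the submodule generated by the powers of $\eta$ is finitely generated, and there is a homogeneous relation
\[
\eta^n=\theta_1\eta^{n-1}+\cdots+\theta_n,\qquad\theta_l\in P^G_{ld}.
\]
The localization $\mathcal E_\xi$ is nonzero. The module $\Ext^\ast_X(M,\Cone\eta)$ is supported in $\ssupp(\Cone\eta)$, so $\eta$ acts bijectively on $\mathcal E_\xi$. If every $\theta_l$ vanished at $\xi$, we would get $\mathcal E_\xi=\eta^n\mathcal E_\xi\subset\mathfrak m_\xi\mathcal E_\xi$. This contradicts Nakayama's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qs}}

By \eqref{eqn:cotangent}, $\pi$ is quasi-smooth. The tangent complex of $\cR$ at $f$ is $R\Gamma(\Theta^-,f^\ast\bT_\X)$. Quasi-coherent sheaves on $\Theta^-$ have no higher cohomology, so $\cR$ is quasi-smooth too. In particular $\rho^\ast F$ is bounded for perfect $F$, and the first claim follows from Theorem \ref{thm:main}(2).

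The tangent complex of $\rho$ at $f$ lies in cohomological degrees $\leq2$, and its $H^2$ is the cokernel of the map in (c). So (b) and (c) are equivalent. By Theorem \ref{thm:main}(3), (b) implies (a), and (a) implies (d).

\medskip
\emph{(a) implies (b).} By Theorem \ref{thm:main}(3), the fibers of $\rho$ are bounded. Let $\Phi$ be a smooth affine chart of a fiber, near a $k$-point $\phi$. Its cotangent space at $\phi$ has homology $H_0,H_1,H_2$, and we must show that $H_2=0$.

Cut $\Phi$ by functions whose differentials form a basis of $H_0$, and localize at $\phi$. The result is a bounded differential graded algebra with $\pi_0=k$, whose minimal model has generators $H_1$ and $H_2$ in degrees $1$ and $2$. The differential of this model vanishes, since there are no decomposable elements in degrees $\leq1$. So $\bigwedge H_1\otimes\Sym H_2$ is bounded, which forces $H_2=0$.

\medskip
\emph{(d) implies (c).} Suppose that $\X^{ss}$ is Deligne--Mumford and that (c) fails at $f$. Put $x=f(1)$. There is then a nonzero $\xi\in\Sing(\X)_x$ that annihilates the image of $H^1(\Theta^-,f^\ast\bT_\X)$.

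We first construct a witness for $\xi$ on $\X^{ss}$. The point $x$ is closed in $\X^{ss}$ and has a finite stabilizer $G$. Choose an \'etale map $U/G\to\X^{ss}$, with $U$ affine, such that $x$ has a single preimage and this preimage is a fixed point with the same stabilizer. Since $G$ is finite and $\xi\neq0$, some invariant of positive degree is nonzero at $\xi$. Lemma \ref{lem:witness} gives a witness on $U/G$ supported at the fixed point. By \'etale excision it descends to $\X^{ss}$.

If $j^\ast$ had a section, we would obtain a witness on $\X$, and hence on the chart $\X'$. By Lemma \ref{lem:chart}, $f$ lifts to an equivariant map $f':\bA^1\to\Spec A$. Since $p$ is smooth, it identifies the obstruction sheaves along $f'$ and $f$.

Present $\Spec A$ as in Lemma \ref{lem:presentation} for the group $\Gm$. Then $\xi$ becomes a linear form on $E|_{f'(1)}$ that kills the value at $1$ of every invariant section of $f'^\ast E$. Choose a homogeneous basis $e_a$ of $f'^\ast E$, with weights $n_a$. If $n_a\leq0$, then $t^{-n_a}e_a$ is an invariant section. Therefore $\xi=\sum_{n_a>0}c_ae_a^\vee$ for some scalars $c_a$.

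The section $\sum c_at^{n_a}e_a^\vee$ defines an equivariant map $\bA^1\to\Tot(E^\vee)$ that sends $1$ to $\xi$ and sends $0$ into the zero section. So every element of $P_d^{\Gm}$ with $d>0$ vanishes at $\xi$. This contradicts Lemma \ref{lem:witness}.\qed

\subsection{Beyond the quasi-smooth case}

If $\X$ is not quasi-smooth, then smoothness of $\X^{ss}$ is not enough, even if one allows arbitrary subcategories as windows. The syzygy argument below follows the standard analysis of fiber product rings in \cite{DK,NT}.

\begin{prop}\label{prop:nonlci}
Let $A=k[a,b,c,y]/(ac-b^2,ay,by,cy)$, where $a,b,c$ have weight $1$ and $y$ has weight $-2$. Let $\X=\Spec A/\Gm$, with its tautological stratum. Then $\X^{ss}\simeq\bP^1$, and $j^\ast$ has no fully faithful section.
\end{prop}

\begin{proof}
The maximal graded ideal of $A$ is $\mathfrak m=I\oplus J$, where $I=(a,b,c)$ and $J=(y)$. Put $Q=A/J$. Let $L_n$ be the module $A/I=k[y]$ with its generator in weight $n$, so that $J\simeq L_{-2}$. We write $\Omega$ for syzygies in minimal graded free resolutions.

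If $N$ is a finitely generated graded $Q$-module, then
\[
\Omega_AN\simeq\Omega_QN\oplus(J\otimes_kN/\mathfrak mN).
\]
We have $\Omega_AL_0=I=\Omega_Qk$. Since $Q$ is a quadric cone, $\Tor^Q_n(k,k)$ is nonzero and of weight $n$ for all $n\geq0$. So $L_{n-2}$ is a summand of $\Omega_A^{n+1}L_0$ for every $n\geq1$. The shifts obtained in this way are $-1,0,1,2,\ldots$. By iteration, every $L_v$ is a summand of infinitely many syzygies of every $L_u$.

Let $M\in\Db(\X)$ be a complex that is not perfect, with minimal free resolution $F_\bullet$. In high degrees the cycles lie in $\mathfrak mF_n=IF_n\oplus JF_n$, and the differential respects this splitting. So a high syzygy of $M$ is the direct sum of a $Q$-module and a free $k[y]$-module. Either this syzygy or the next has some $L_u$ as a summand. Hence every $L_v$ is a summand of $\Omega^nM$ for infinitely many $n$.

There is an $e_0$, depending only on $M$, such that $\Ext_\X^{n+e}(M,M)\simeq\Ext_\X^e(\Omega^nM,M)$ for $e\geq e_0$ and all large $n$. Suppose that $\Ext^\ast_\X(M,M)$ is bounded. Then $\Ext_\X^e(L_v,M)=0$ for all $v$ and all $e\geq e_0$. The exact sequence $0\to L_{-2}\to L_0\to k\to0$ shows that $\RHom_A(k,M)$ is bounded. So the Serre dual of $M$ is perfect.

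We have shown that if $M\in\Db(\X)$ has bounded self-extensions, then $M$ or its Serre dual is a finite complex of graded free modules. Graded free modules restrict to bundles of even degree on the conic $\X^{ss}\simeq\bP^1$, and the canonical bundle has even degree. So $j^\ast M$ has even degree, and it cannot be $\cO_{\bP^1}(1)$.
\end{proof}

\section{Extensions to multiple strata}

Suppose that $\X$ has finitely many $\Theta$-strata, each closed in the complement of the preceding ones, and let $\X^{ss}$ be the complement of their union. If each stratum satisfies the criterion of Theorem \ref{thm:main}(3), then applying that theorem repeatedly gives a decomposition
\begin{equation}\label{eqn:abstract}
\Db(\X)=\sod{\cA,\cG,\cB},\qquad j^\ast\cA=j^\ast\cB=0,\qquad j^\ast:\cG\xrightarrow{\ \simeq\ }\Db(\X^{ss}).
\end{equation}
For affine quotients we can say exactly when any decomposition of this form exists.

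Let a connected reductive group $G$ act on a quasi-smooth affine derived scheme $X$, and let $\X=X/G$. A character $\chi$ of $G$ defines semistable loci in both $X$ and $\Sing(X)$. The open subset $\Sing(X^{ss})$ is contained in $\Sing(X)^{ss}$, but it may be smaller.

\begin{thm}\label{thm:affine}
In this situation the following are equivalent:
\begin{enumerate}
\item[(a)] the functor $j^\ast:\Db(\X)\to\Db(\X^{ss})$ has a section;
\item[(b)] there is a semiorthogonal decomposition \eqref{eqn:abstract};
\item[(c)] $\Sing(X^{ss})$ is closed in $\Sing(X)^{ss}$.
\end{enumerate}
In particular, these conditions hold whenever $X^{ss}$ is smooth.
\end{thm}

If $X^{ss}$ is smooth, then $\Sing(X^{ss})$ is the intersection of $\Sing(X)^{ss}$ with the zero section. This gives the last assertion. The implication (a) $\Rightarrow$ (c) rests on the following lemma.

\begin{lem}\label{lem:GIT}
Suppose that (c) fails. Then there are a $k$-point $\xi\in\Sing(X^{ss})$ and a semi-invariant $g$ on $X$, of weight a positive power of $\chi$, with the following properties: $g(\xi)\neq0$; every invariant function of positive degree on $\Sing(X)$ vanishes at $\xi$; and some invariant function of positive degree on $\Sing(X_g)$ does not vanish at $\xi$.
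\end{lem}

\begin{proof}
Give $N=\Sing(X)$ its reduced structure. Here ``degree'' always refers to the scaling action on the fibers of $N\to X$. The quotient
\[
Y=\Proj\bigoplus_{n\geq 0}\cO(N)^{G,\chi^n}
\]
of $N^{ss}$ is projective over $\Spec\cO(N)^G$. We consider three subsets of $Y$:
\begin{itemize}
\item the open set $Y^\circ$ where some semi-invariant of degree $0$ is nonzero, whose preimage in $N^{ss}$ is $\Sing(X^{ss})$;
\item the closed set $O\subset Y^\circ$ where all semi-invariants of positive degree vanish;
\item the closed set $Y_0\supset O$ where all invariants of positive degree vanish.
\end{itemize}
A point of $(Y_0\cap Y^\circ)\setminus O$ lifts to a point $\xi$ with the required properties. The invariant on $\Sing(X_g)$ is a quotient of suitable powers of two semi-invariants. So it suffices to show that if $Y_0\cap Y^\circ=O$, then $Y^\circ$ is closed.

Under this assumption $O$ is open and closed in $Y_0$. The graded ring $\Lambda=\Gamma(Y,\cO_Y)$ is reduced and finite over $\cO(N)^G$. It therefore has no elements of negative degree, and $Y_0$ is the preimage of $\Spec\Lambda_0\subset\Spec\Lambda$. The proper map $Y\to\Spec\Lambda$ is surjective with connected fibers. Hence there is an idempotent $e\in\Lambda_0$ with $O=Y_0\cap\{e=1\}$.

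By properness, every $k$-point $y\in Y$ has a limit $y_0\in Y_0$ as the fibers are scaled to zero, and $e(y)=e(y_0)$. If $y\in Y^\circ$, then $y_0\in O$. If $y\notin Y^\circ$, then $y_0\notin Y^\circ$, because the complement of $Y^\circ$ is closed and invariant under scaling. So $Y^\circ=\{e=1\}$, which is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
It is clear that (b) implies (a). Fix a presentation of $X$ as in Lemma \ref{lem:presentation}. Since $G$ is reductive, invariants and semi-invariants lift from closed subschemes.

Suppose that (c) fails. Take $\xi$ and $g$ as in Lemma \ref{lem:GIT}, and let $x$ be the image of $\xi$ in $X$. By Lemma \ref{lem:witness}, $\xi$ has a witness on $X_g/G$ that is supported on the closure of $Gx$. The open set $X_g$ is saturated for the quotient map of $X^{ss}$, so this support is closed in $X^{ss}$. The witness therefore extends by zero to $\X^{ss}$. By the same lemma $\xi$ has no witness on $\X$, so (a) fails.

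Now assume (c). Let $T=\Tot(E^\vee)$, and let $\varphi$ be the function on $T$ defined by the section of $E$. Its critical locus is $\Sing(X)$. We use two known results about the category $\MF$ of coherent factorizations of $\varphi$, graded by scaling the fibers of $T$ with weight $2$.

The first is Koszul duality (\cite{Is,Hi}, \cite[Theorem 2.3.3]{To19}). It gives an equivalence $\Db(\X)\simeq\MF(T/G)$ that is compatible with localization on $V$. The second is the window theorem for the smooth affine scheme $T$ (\cite{HL15a,BFK}; see \cite[Section 2.3]{To21}). It gives a decomposition
\[
\MF(T/G)=\sod{\cA',\cW,\cB},
\]
where $\cA'$ and $\cB$ vanish on $T^{ss}$ and restriction identifies $\cW$ with $\MF(T^{ss}/G)$.

Every factorization is supported on the critical locus. By (c), the critical locus in $T^{ss}$ is the disjoint union of two closed sets, $N_1=\Sing(X^{ss})$ and its complement $N_2$. By the Mayer--Vietoris sequence, objects supported on $N_1$ and on $N_2$ are mutually orthogonal, and every object of $\cW$ carries an idempotent separating the two parts of its support. These idempotents split, because $\cW$ is a semiorthogonal component of the idempotent complete category $\Db(\X)$. So $\cW=\cW_1\oplus\cW_2$, according to support.

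The categories $\cA'$, $\cW_2$ and $\cB$ vanish over $V^{ss}$, and no nonzero object of $\cW_1$ does. Hence $\sod{\cA',\cW_2,\cB}$ is the kernel of $j^\ast$. Since $\Db(\X^{ss})$ is the Verdier quotient of $\Db(\X)$ by this kernel, $j^\ast$ is an equivalence on $\cW_1$. Taking $\cA=\sod{\cA',\cW_2}$ and $\cG=\cW_1$ proves (b).
\end{proof}

We have now seen that a quasi-smooth stack with smooth semistable locus has a bounded window if it has a single stratum, or if it is an affine quotient. One cannot drop both assumptions.

\begin{prop}\label{prop:two}
There is a stack $\X=X/\Gm$ with two $\Theta$-strata, where $X$ is a normal variety with hypersurface singularities, such that $\X^{ss}$ is a smooth surface and $j^\ast$ has no fully faithful section.
\end{prop}

\begin{proof}
Let $C=\{ac=b^2\}\subset\bA^3$. Glue $U_1=C\times\bA^1_u$ to $U_2=C\times\bA^1_v$ by $v=u^{-1}$ and $(a',b',c')=u^2(a,b,c)$, and call the result $X$. Give $a,b,c,v$ weight $1$ and $a',b',c',u$ weight $-1$.

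The tautological stratum $\{v=0\}$ of $U_2/\Gm$ is closed in $\X$, with complement $U_1/\Gm$. The second stratum is the tautological stratum $\{a=b=c=0\}$ of $U_1/\Gm$. Then $\X^{ss}$ is the total space of a line bundle on the conic $\bP^1$. Moreover $(U_1\cap U_2)/\Gm\simeq C$, and $C\setminus\{0\}$ is the complement of the zero section in $\X^{ss}$.

Away from its zero section, $\Sing(U_1)$ lies in a plane whose coordinates have weights $-1$ and $-2$. For $\Sing(U_2)$ the corresponding weights are $1$ and $2$. In both cases, every invariant of positive degree vanishes on $\Sing(U_l)$. Such invariants act nilpotently on the finitely generated $P^{\Gm}$-module $\Ext^\ast_{U_l/\Gm}(M,M)$, for any $M\in\Db(\X)$. So this module is bounded for $l=1,2$.

Suppose that $\Ext^\ast_\X(M,M)$ is bounded. By the Mayer--Vietoris sequence, $\Ext^\ast_C(M|_C,M|_C)$ is bounded as well. So $M|_C$ has singular support in the zero section, and it is perfect. Its determinant is trivial, since $\Pic(C)=0$. But the pullback of $\cO_{\bP^1}(1)$ to $\X^{ss}$ restricts to the nontrivial element of $\Pic(C\setminus\{0\})=\bZ/2$. This line bundle therefore has no extension to $\Db(\X)$ with bounded self-extensions.
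\end{proof}

\end{document}
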